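\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Oi}{\mathcal{O}_\infty}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ad}{Ad}

\title[Circle actions not isomorphic to their opposites]
{An elementary construction of circle actions not isomorphic
to their opposites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dadarlat, Hirshberg and Phillips constructed circle actions on a simple
AH-algebra and on a Kirchberg algebra whose fixed point algebras and
crossed products are not isomorphic to their opposites. We give a short
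proof of their theorem, using one explicit inductive limit and an action
by diagonal matrices. The only algebraic topology needed is the
$K$-theory of the $2$-sphere, and no classification theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

The opposite of a C*-algebra is obtained by reversing the multiplication.
A group acting on the algebra acts on the opposite by the same maps.
Connes \cite{Co} found a factor not isomorphic to its opposite. Early
type~I C*-algebras with this property are due to Raeburn and Green (see
the introduction of \cite{Ph2}), and Phillips \cite{Ph1} gave further
continuous-trace examples. Simple separable nonnuclear examples are due
to Phillips \cite{Ph2} and Phillips--Viola \cite{PV}. Farah and Hirshberg
\cite{FH} gave simple nuclear nonseparable examples, assuming Jensen's
diamond principle.

For simple separable nuclear algebras, Dadarlat, Hirshberg and Phillips
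proved the following equivariant result
\cite[Theorems 2.1 and 2.2, Corollaries 2.3 and 2.4]{DHP}.

\begin{theorem}
There exist
\begin{itemize}
\item a simple unital separable AH-algebra $A$ with a unique tracial
state and $A\cong A\otimes M_{2^\infty}$,
\item a unital Kirchberg algebra $B$ satisfying the Universal Coefficient
Theorem (UCT),
\end{itemize}
such that each $Q\in\{A,B\}$ has a continuous action $\gamma$ of the
circle $\T$ with these properties.
\begin{enumerate}
\item The fixed point algebra $Q^\gamma$ is not isomorphic to its opposite.
\item The crossed product $Q\rtimes_\gamma\T$ is not isomorphic to its
opposite.
\item $Q$ is not $\T$-equivariantly isomorphic to its opposite.
\item For some $\zeta\in\T$, all nonzero powers of $\alpha=\gamma_\zeta$
are outer and $Q^\alpha=Q^\gamma$. In particular, $Q$ is not
$\Z$-equivariantly isomorphic to its opposite for the action generated
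by $\alpha$.
\end{enumerate}
\end{theorem}

The only previous proof known to us is that of \cite{DHP}. It starts from
a $4$-manifold with nonzero signature and nonabelian fundamental group of
order $21$. It realizes a torsion Dixmier--Douady class by a matrix
bundle, and takes a crossed product over a minimal diffeomorphism given
by the Fathi--Herman theorem. It then uses a quasidiagonality argument,
Rokhlin dimension, the generalized Dixmier--Douady theory of Dadarlat and
Pennig, and classification results of Matui and Sato. The shorter
construction outlined in \cite[Remark 3.2]{DHP} gives nonunital algebras
and does not prove the theorem.

\subsection*{What is new}
We prove the whole theorem, with different examples and without any of
these tools. For our examples, (4) holds for every $\zeta$ that is not a
root of unity.

We start with a $3$-homogeneous algebra $D$ that is not isomorphic to its
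opposite, for a reason visible modulo $3$ in $K^0(S^2)$. We build a simple
algebra from $D$ using identity maps and point evaluations, and give the
$n$th point evaluation the weight $3^n$. Because these weights grow
quickly, every corner of the crossed product is described by finitely
many binary trees. Reading along the branches recovers the obstruction
carried by $D$. This works although $D$ is \emph{stably} isomorphic to
its opposite, which is why no Dixmier--Douady class is needed.

The individual devices are classical. Algebras that are stably isomorphic
but not isomorphic to their opposites appear in \cite{Ph1}. Making a space
rigid by attaching stars is an idea of de Groot and Wille \cite{GW}. The
inductive limit is a variant of Goodearl's \cite{Go}, and the action is
modelled on product type actions \cite{Br}. The stalks in
Section~\ref{sec:trees} are the C*-version of those of Pierce \cite{Pi}.

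\subsection*{Conventions and standard facts}
An \emph{anti-isomorphism} is a linear $*$-preserving bijection that
reverses products. A \emph{corner} of $R$ is an algebra $fRf$, where
$f\in R$ is a nonzero projection. We write $\K$ for the compact operators
on $\ell^2$ and $\ep_{ij}$ for matrix units. To treat $A$ and $B$
together, put
\[
W=M_{2^\infty},\ \ \Lambda=\Z[1/2]
\qquad\text{or}\qquad
W=\Oi,\ \ \Lambda=\Z .
\]
In both cases $K_0(W)=\Lambda$ with $[1_W]=1$, and $2/3\notin\Lambda$.
We use the following textbook facts; see \cite{Bl,Ro,Wi}.

\begin{itemize}
\item[(F1)] A projection in the closure of an increasing union of
C*-algebras is unitarily equivalent to a projection in one of them.

\item[(F2)] Let $q\in M_2(C(S^2))$ be the rank one Bott projection and let
$\beta=[q]-1$. Then $K^0(S^2)=\Z[\beta]/(\beta^2)$, and
$K_0(W\otimes C(S^2))=\Lambda\oplus\Lambda\beta$ as a $K^0(S^2)$-module.
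The inclusion of a full corner induces an isomorphism on $K_0$.

\item[(F3)] Crossed products by $\T$ commute with equivariant inductive
limits, and with tensoring by a nuclear algebra with trivial action. If
$U$ is a norm continuous homomorphism from $\T$ to the unitary group of
$E$, then $E\rtimes_{\Ad U}\T\cong c_0(\Z,E)$ via
\[
\xi\longmapsto\Big(\int_\T \xi(z)U(z)z^{-j}\,dz\Big)_{j\in\Z},
\qquad \xi\in C(\T,E).
\]

\item[(F4)] If $G$ is a simple unital separable AH-algebra, then
$\Oi\otimes G$ is a unital Kirchberg algebra satisfying the UCT.
\end{itemize}

\section{The building block}

Let $y_2,y_3,\dots$ be distinct points forming a dense subset of $S^2$.
Let $T_k=\{w\in\C : w^k\in[0,k^{-k}]\}$, a star with $k$ arms of length
$1/k$. Attach $T_k$ to the sphere at $y_k$:
\[
X=(S^2\times\{0\})\cup\bigcup_{k\ge2}(\{y_k\}\times T_k)
\ \subset\ S^2\times\C .
\]
Then $X$ is compact and connected. We identify $S^2$ with
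$S^2\times\{0\}$. Removing $y_k$ from $X$ leaves $k+1\ge3$ components,
while removing any other point leaves at most two. So every
homeomorphism of $X$ fixes each $y_k$. By density,
\begin{equation}\label{eq:rigid}
\text{every homeomorphism of $X$ fixes $S^2$ pointwise.}
\end{equation}

Regard the rank three projection $p=1_2\oplus q\in M_4(C(S^2))$ as a
function on $X$, using the coordinate map $X\to S^2$. Put
\[
D=p\,M_4(C(X))\,p .
\]
For a C*-algebra $E$, we view elements $a\in E\otimes D$ as continuous
sections $x\mapsto a(x)$ over $X$, with fibres isomorphic to
$E\otimes M_3$. Since $X$ is connected,
\begin{equation}\label{eq:conn}
\text{a nonzero projection in $E\otimes D$ is nonzero at every point
of $X$.}
\end{equation}

\begin{lemma}\label{lem:K}
If $E$ is a corner of $\K\otimes W$, there is no anti-isomorphism
$M_3(W)\otimes D\to E\otimes D$.
\end{lemma}

\begin{proof}
Suppose there is one. Since $M_3(W)$ and $E$ are simple and unital, both
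tensor products have centre $C(X)$. The map between the centres comes from
a homeomorphism of $X$. By \eqref{eq:rigid}, we may divide by the ideals
generated by $C_0(X\setminus S^2)$ and obtain a $C(S^2)$-linear
anti-isomorphism $\Psi$ between the restrictions of the two algebras
to $S^2$.

Each restriction is a full corner of $\K\otimes W\otimes M_4(C(S^2))$,
cut out by the tensor product of a projection in $\K\otimes W$ with $p$.
By (F2), both $K_0$-groups are $\Lambda\oplus\Lambda\beta$. Since
$[p]=3+\beta$, the classes of the two units are $3(3+\beta)$ and
$l(3+\beta)$, for some $l\in\Lambda$.

The map $\Psi$ induces a group isomorphism
$\Psi_*[(b_{ij})]=[(\Psi(b_{ji}))]$ on $K_0$. It is $\Lambda$-linear,
because $\Lambda\subset\mathbb{Q}$ and the groups are torsion free. A
projection $a$ over $C(S^2)$ acts on $K_0$ by the Kronecker product of
matrices. Since $\Psi$ is $C(S^2)$-linear, the formula for $\Psi_*$ gives
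$\Psi_*([a]\eta)=[a^{\mathsf T}]\Psi_*(\eta)$ for every class $\eta$,
where $a^{\mathsf T}$ is the transpose. Now $q^{\mathsf T}=v(1-q)v^*$ with
$v=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, so
$[q^{\mathsf T}]=1-\beta$. Therefore
\[
\Psi_*(\beta\eta)=-\beta\,\Psi_*(\eta).
\]

Write $\Psi_*(1)=s+t\beta$ with $s,t\in\Lambda$. Then
$\Psi_*(\beta)=-s\beta$, and $s$ is invertible in $\Lambda$ because
$\Psi_*$ is onto. Since $\Psi$ is unital,
\[
3\big(3s+(3t-s)\beta\big)=l(3+\beta).
\]
Hence $l=3s$ and $3t=2s$. Thus $2/3=t/s\in\Lambda$, a contradiction.
\end{proof}

\section{The algebras and the action}

Choose a sequence $x_1,x_2,\dots$ in $X$ of which every tail is dense.
For each $n$, identify the fibre of $D$ at $x_n$ with $M_3$. Put
$G_n=M_4^{\otimes n}\otimes D$ for $n\ge0$. We view $G_n$ as
$M_4(G_{n-1})$, using the $n$th tensor factor for the matrix indices. For
$a\in G_{n-1}$ we have $a(x_n)\in M_4^{\otimes(n-1)}\otimes M_3$, so
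$a(x_n)\otimes1_D\in M_3(G_{n-1})$. Define unital embeddings
\[
\varphi_n\colon G_{n-1}\to G_n,\qquad
\varphi_n(a)=\diag\big(a,\ a(x_n)\otimes1_D\big),
\]
and set
\[
G=\varinjlim G_n,\qquad A=M_{2^\infty}\otimes G,\qquad B=\Oi\otimes G .
\]
Call the elements of $M_4^{\otimes n}\otimes1_D$ \emph{constant}. On
constants, $\varphi_n(b\otimes1_D)=b\otimes1_4\otimes1_D$.

For $z\in\T$ put
\[
u_n(z)=\diag\big(1,z^{3^n},z^{3^n},z^{3^n}\big),\qquad
U_n(z)=u_1(z)\otimes\dots\otimes u_n(z)\otimes1_D,
\]
with $U_0(z)=1_D$. Viewed as a scalar matrix in $M_4(G_{n-1})$, the
unitary $u_n(z)$ commutes with the range of $\varphi_n$, and
$U_n(z)=\varphi_n(U_{n-1}(z))\,u_n(z)$. So the actions $\Ad U_n$ are
compatible and define a continuous action $\gamma$ on $G$. We also write
$\gamma$ for the action $\mathrm{id}\otimes\gamma$ on $Q=W\otimes G$.

\begin{lemma}\label{lem:AH}
$G$ is a simple unital separable AH-algebra with a unique tracial state.
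Consequently $A$ and $B$ belong to the classes stated in the theorem.
\end{lemma}

\begin{proof}
Let $a\in G_m$ and $n\ge m$. By induction on $n$, the image of $a$ in
$G_n$ has the form
\begin{equation}\label{eq:split}
a\oplus c,
\end{equation}
where the copy of $a$ lies in the corner of
$r=1_4^{\otimes m}\otimes\ep_{11}^{\otimes(n-m)}\otimes1_D$, and $c$ is a
constant in the corner of $1-r$.

\emph{Simplicity.} A nonzero ideal of $G$ contains a nonzero $a\in G_m$
for some $m$. Choose $n>m$ with $a(x_n)\ne0$. Then $c\ne0$ in
\eqref{eq:split}. The ideal contains $c$. The constants in $G_n$ form a
full matrix algebra, so the ideal contains $1$.

\emph{Traces.} Each $G_n$ has a tracial state, so $G$ has one. Any two
tracial states agree on constants, and both take the value $4^{m-n}$ on
$r$. By \eqref{eq:split} they differ on $a\in G_m$ by at most
$2\cdot4^{m-n}\|a\|$ for every $n$. So they are equal.

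\emph{The AH property.} The algebras $G_n$ are corners of matrix algebras
over $C(X)$. We can even use finite complexes of dimension two. Let $X_n$
be the sphere together with the stars $T_k$, $k\le n$. Collapsing the
other stars embeds $C(X_n)$ in $C(X)$. These subalgebras increase, and
their union is dense by the Stone--Weierstrass theorem. So the subalgebras
$M_4^{\otimes n}\otimes pM_4(C(X_n))p$ of $G$ increase and have dense
union.

All these properties pass to $A=\varinjlim M_{2^n}\otimes G_n$, and
clearly $A\cong A\otimes M_{2^\infty}$. For $B$, apply (F4).
\end{proof}

\section{Corners of the crossed product}\label{sec:trees}

Let $R=\K\otimes(Q\rtimes_\gamma\T)$. By (F3), $R$ is the inductive limit
of the algebras
\[
R_n=c_0(\Z,\ \K\otimes W\otimes G_n).
\]
Substituting $U_n=\varphi_n(U_{n-1})u_n$ in the integral in (F3) shows
that the map $R_{n-1}\to R_n$ is the embedding
\begin{equation}\label{eq:conn-map}
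(a_j)_{j\in\Z}\longmapsto
\Big(\diag\big(a_j,\ a_{j-3^n}(x_n)\otimes1_D\big)\Big)_{j\in\Z}.
\end{equation}

The constant function $1\in C(\T,Q)$ is a projection in
$Q\rtimes_\gamma\T$. Its corner is $Q^\gamma$, as observed by Rosenberg
\cite{Rs}: indeed $1*\xi*1$ is the constant function with value
$\iint\gamma_w(\xi(z))\,dz\,dw$. Let $e\in R$ be the tensor product of
$\ep_{11}$ with this projection. Then $eRe\cong Q^\gamma$. Moreover
$e\in R_0$, and its only nonzero coordinate is
$\ep_{11}\otimes1_W\otimes1_D$, at $j=0$.

Let $S$ be a unital C*-algebra, and let $\omega$ be an ultrafilter in the
Boolean algebra of its central projections. The \emph{stalk} $S_\omega$
is the quotient of $S$ by the closed ideal generated by
$\{1-c : c\in\omega\}$. An anti-isomorphism of unital C*-algebras induces
a bijection of their ultrafilters, and anti-isomorphisms of the
corresponding stalks.

\begin{lemma}\label{lem:stalks}
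\leavevmode
\begin{itemize}
\item[(a)] Let $f\in R$ be a nonzero projection. For all but finitely many
$\omega$, the stalk $(fRf)_\omega$ is either simple or isomorphic to
$E\otimes D$ for some corner $E$ of $\K\otimes W$.
\item[(b)] $(eRe)_\omega\cong M_3(W)\otimes D$ for infinitely many
$\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: the trees.} By (F1) we may assume $f\in R_m$. For $n\ge m$,
let $f_{n,j}$ be the coordinates of $f$ in $R_n$, and let
$J_n=\{j : f_{n,j}\ne0\}$, a finite set. By \eqref{eq:conn} and
\eqref{eq:conn-map},
\[
J_n=J_{n-1}\cup(J_{n-1}+3^n)\qquad(n>m).
\]
It follows that
\[
\diam J_{n-1}=\diam J_m+\sum_{m<k<n}3^k<\diam J_m+3^n/2 .
\]
For large $n$ this is less than $3^n$, so the union above is disjoint.
After increasing $m$, we may assume it is disjoint for all $n>m$. For
$f=e$ this already holds with $m=0$.

The algebra $S=fRf$ is the closure of the increasing union of
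\[
S_n=fR_nf=\bigoplus_{j\in J_n}C_{n,j},\qquad
C_{n,j}=f_{n,j}(\K\otimes W\otimes G_n)f_{n,j}.
\]
For a summand $C$ and a point $x\in X$, the fibre
$C(x)=\{a(x) : a\in C\}$ is isomorphic to a corner of $\K\otimes W$. In
particular it is simple and unital. For $j\in J_{n-1}$, disjointness and
\eqref{eq:conn-map} give
\[
f_{n,j}=\diag(f_{n-1,j},\,0),\qquad
f_{n,j+3^n}=\diag\big(0,\,f_{n-1,j}(x_n)\otimes1_D\big).
\]
So the inclusion $S_{n-1}\to S_n$ is the direct sum, over the summands
$C$ of $S_{n-1}$, of the unital maps
\[
C\longrightarrow C\oplus\big(C(x_n)\otimes D\big),\qquad
a\longmapsto\big(a,\ a(x_n)\otimes1_D\big).
\]
Thus the summands are the vertices of $|J_m|$ disjoint infinite binary
trees, rooted at level $m$. Each vertex $C$ at level $n-1$ emits an
\emph{identity edge} $C\to C$ and an \emph{evaluation edge}
$C\to C(x_n)\otimes D$.

\emph{Step 2: stalks are limits along branches.} The unit of a summand is
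central in every later $S_n$, hence in $S$. Conversely, a central
projection of $S$ lies in some $S_n$ by (F1). In each fibre of each
summand it is $0$ or $1$, so by \eqref{eq:conn} it is a sum of units of
summands.

An ultrafilter contains the unit $c_n$ of exactly one summand $C_n$ at
each level $n$. So ultrafilters correspond bijectively to branches
$C_m\to C_{m+1}\to\cdots$. The ideal defining the stalk is the closure of
the increasing union $\bigcup_n(1-c_n)S$, so the image of $a\in S_k$ in
the stalk has norm $\lim_n\|c_na\|$. Hence the stalk is $\varinjlim C_n$.

\emph{Step 3: the three kinds of branch.}
\begin{itemize}
\item Exactly $|J_m|$ branches have no evaluation edge.
\item If a branch has a last evaluation edge, $C\to C(x_n)\otimes D$,
then its limit is $C(x_n)\otimes D$.
\item If a branch has infinitely many evaluation edges, then its limit is
simple, because each such edge factors through a simple algebra $C(x_n)$.
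\end{itemize}
This proves (a). For $f=e$ and $m=0$, the single root is $W\otimes D$.
Infinitely many branches have exactly one evaluation edge, and each of
them has limit $M_3(W)\otimes D$. This proves (b).
\end{proof}

\section{Proof of the theorem}

By Lemma~\ref{lem:AH}, it remains to prove (1)--(4).

\emph{Parts (1) and (2).} Both $Q^\gamma\cong eRe$ and
$Q\rtimes_\gamma\T\cong\ep_{11}\otimes(Q\rtimes_\gamma\T)$ are hereditary
subalgebras of $R$ containing $e$. Suppose that such a subalgebra $H$ has
an anti-automorphism $\Phi$, and put $f=\Phi(e)$. Then $\Phi$ restricts to
an anti-isomorphism from $eRe=eHe$ onto $fHf=fRf$. By
Lemma~\ref{lem:stalks}(b), the stalk $(fRf)_\omega$ is anti-isomorphic to
$M_3(W)\otimes D$ for infinitely many $\omega$. These stalks are not
simple. By Lemma~\ref{lem:stalks}(a), one of them has the form
$E\otimes D$ with $E$ a corner of $\K\otimes W$. This contradicts
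Lemma~\ref{lem:K}.

\emph{Part (3).} An equivariant isomorphism of $Q$ with its opposite
would restrict to an isomorphism of $Q^\gamma$ with its opposite,
contradicting (1).

\emph{Part (4).} For $n\ge2$ let
\[
t_n=1_4^{\otimes(n-2)}\otimes(1_4-\ep_{11})\otimes\ep_{21}\otimes1_D
\in G_n .
\]
The image in $G_n$ of an element $a\in G_{n-2}$ is
\[
\varphi_n(\diag(a,0))+\diag\big(0,a(x_{n-1})\big)\otimes1_4\otimes1_D .
\]
The first term annihilates $t_n$ on both sides, and the second commutes
with $t_n$. So $(1_W\otimes t_n)$ is a central sequence in $Q$. Also
$\|t_n\|=1$ and $\gamma_z(t_n)=z^{3^n}t_n$. If $\gamma_z$ is inner on $Q$,
it follows that $z^{3^n}\to1$. Since $|w^3-1|\ge2|w-1|$ for $w$ near $1$,
this forces $z^{3^n}=1$ for large $n$.

Now let $\zeta\in\T$ be any point that is not a root of unity, and put
$\alpha=\gamma_\zeta$. We have just shown that all nonzero powers of
$\alpha$ are outer. The powers of $\zeta$ are dense in $\T$, so
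$Q^\alpha=Q^\gamma$. The last assertion of (4) follows from (1), as in
part (3). \qed

\begin{remark}
The further properties recorded in \cite{DHP} also hold for these
examples.

The proof of (1) and (2) applies equally to $H=\K\otimes Q^\gamma$ and to
$H=R$. So neither algebra is even stably isomorphic to its opposite.

The algebra $A$ is built from $2$-dimensional complexes, so it has no
dimension growth and has nuclear dimension at most $2$. Kirchberg algebras
satisfying the UCT, such as $B$, also have finite nuclear dimension
\cite{WZ}.

Finally, $G$, and hence $A$, has tracial rank zero. Indeed, in
\eqref{eq:split} the projection $1-r$ commutes with $G_m$ and compresses
it into a matrix algebra of constants. The proof of simplicity shows that
any nonzero positive $b\in G$ dominates a nonzero constant projection in
the Cuntz order. So $r\precsim b$ when $n$ is large.
\end{remark}

\end{document}
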